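\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{formula}{}[section]
\newtheorem{proposition}[formula]{Proposition}
\newtheorem{corollary}[formula]{Corollary}
\newtheorem{lemma}[formula]{Lemma}
\newtheorem{theorem}[formula]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[formula]{Definition}
\newtheorem{example}[formula]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}
\def\cH{{\mathcal H}}
\def\cB{{\mathcal B}}
\def\cT{{\mathcal T}}
\def\Sym{{\rm Sym}}

\begin{document}

\title[Explicit cocycles for formal vector fields]
{Explicit cocycles of the algebra of formal vector fields on the
line, with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{17B56; 17B68; 55S30}
\keywords{Gelfand-Fuchs cohomology, Massey products, formal
connection, singular vector, Jack polynomial}

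\begin{abstract}
Let $L_1$ be the positive part of the Witt algebra. Its cohomology
with coefficients in a module $M$ is computed by a small complex
built from Virasoro singular vectors, but that complex does not say
which exterior forms represent the classes. We give a closed
formula for a quasi-isomorphism from the small complex to the
standard cochain complex, for every module $M$ and in every degree.
The resulting forms are products of the cube of the Vandermonde
determinant with Jack polynomials of parameter $2/3$ in doubled
variables. Special cases are Goncharova's cocycles, the defining
systems of the Massey products of Feigin, Fuchs and Retakh and of
Millionschikov, and a basis of $H^*(L_2)$.
\end{abstract}

\maketitle

\section*{Introduction}
The Lie algebra $L_1$ is spanned by the vector fields
$e_i=x^{i+1}\frac{d}{dx}$, $i\ge1$. By a theorem of Buchstaber and
Shokurov \cite{BS}, its enveloping algebra is the rational
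Landweber-Novikov algebra. Goncharova \cite{G} proved that
$H^q(L_1)$ is two-dimensional for each $q\ge1$. All products of
classes of positive degree vanish, and Buchstaber conjectured that
non-trivial Massey products generate $H^*(L_1)$ from $H^1(L_1)$.
Feigin, Fuchs and Retakh \cite{FFR} obtained the generators from
Massey products that contain zero, and Millionschikov \cite{Mil}
proved the conjecture.

Both proofs are indirect. A defining system for one of these
products is a cocycle of $L_1$ with values in a certain module. Its
existence is deduced from the resolution of the trivial module by
Verma modules \cite{RW,FF}, and the cocycle itself is never written
down. In \cite{Mil}, and again in the survey \cite{LM}, finding the
forms that make up these defining systems is singled out as the
main technical problem. Both papers list even the case of trivial
coefficients as open.

In this article we solve the problem for all modules at once. The
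main result is Theorem \ref{main}: {\it every class in
$H^q(L_1,M)$ is represented by an explicit form
$\Omega^q_-v_-+\Omega^q_+v_+$ with $v_\pm\in M$, and after a
rescaling the differential acts on the pair $(v_-,v_+)$ by the
matrix of Virasoro singular vectors}. When $q$-forms are written as
skew-symmetric polynomials,
$$
\Omega^q_\pm=(x_1\cdots x_q)^{\frac{3\pm1}{2}}\prod_{i<j}(x_j-x_i)^3
\sum_\lambda Z_\lambda(x_1,x_1,\dots,x_q,x_q)\otimes u_\lambda .
$$
Here $Z_\lambda$ is a Jack polynomial, and $u_\lambda\in U(L_1)$ is
a sum over chains of Young diagrams, of the same kind as the
Benoit-Saint-Aubin formula. For one of the two series of products
in \cite{Mil} the answer is elementary (Example \ref{glued}).

Several ingredients are borrowed. The Laplace operator of $L_1$ and
the stable cycles, which are the chains divisible by the cube of
the Vandermonde determinant, go back to Gelfand, Feigin and Fuchs
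\cite{GFF}. Weinstein \cite{We} found the spectral resolution of
that operator and explicit {\it cycles} representing $H_*(L_k)$.
Thus the lowest terms of $\Omega^q_\pm$ are known polynomials, and
the case of trivial coefficients is close to these works. The
relation between Virasoro operators and Jack polynomials is due to
Mimachi and Yamada \cite{MY} and to Awata, Matsuo, Odake and
Shiraishi \cite{AMOS}. The recursion of Section \ref{Fock} is a
version, with values in $U(L_1)$, of the one that Yanagida \cite{Y}
used for Whittaker vectors.

The key step is the residue identity of Section \ref{Residue}. It
shows that on forms divisible by the cube of the Vandermonde
determinant the differential acts through the Virasoro algebra of
central charge zero. It was suggested by the one-boson realization
of the $N=2$ superconformal algebra and by Felder's complex
\cite{Fe}, but its proof is elementary.

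Our formulas do not give the whole $A_\infty$-structure of
$H^*(L_1)$: Massey products with two or more entries of degree
greater than one are not covered.

\section{The cochain complex of $L_1$}

Let $\K$ be a field of characteristic zero. The Witt algebra $W$
has a basis $e_i$, $i\in{\mathbb Z}$, with
$[e_i,e_j]=(j-i)e_{i+j}$, and $L_k$ is the span of the $e_i$ with
$i\ge k$. We write $U=\bigoplus_nU_n$ for the enveloping algebra of
$L_1$, graded by $\deg e_i=i$.

Let $C^*$ be the exterior algebra on the dual forms $e^1,e^2,\dots$,
with the differential
$$
de^n=\sum_{i<j,\ i+j=n}(j-i)\,e^i\wedge e^j .
$$
The weight of $e^{i_1}\wedge\dots\wedge e^{i_q}$ is $i_1+\dots+i_q$.
The space $C^q_w$ of $q$-forms of weight $w$ is finite-dimensional.
For an $L_1$-module $M$ the standard cochain complex is
$$
C^q(L_1,M)=\prod_wC^q_w\otimes M,\qquad \nabla=d-A,
$$
$$
A(\omega\otimes v)=\sum_{m\ge1}e^m\wedge\omega\otimes e_mv .
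$$

\begin{theorem}[Goncharova \cite{G}]
\label{Gonch}
For $q\ge1$ the space $H^q(L_1)$ is one-dimensional in each of the
two weights $w_\pm(q)=\frac{3q^2\pm q}{2}$, and it is zero in all
other weights. Also $\dim H^q(L_2)=2q+1$.
\end{theorem}

We identify $e^{i_1}\wedge\dots\wedge e^{i_q}$ with
$\det(x_a^{i_b})$. Then $C^q$ is the space of skew-symmetric
polynomials in $x_1,\dots,x_q$ divisible by $x_1\cdots x_q$, and
$$
e^m\wedge F=\sum_{j=1}^{q+1}(-1)^{j-1}x_j^m\,F(\hat x_j),
$$
where $\hat x_j$ is the list $x_1,\dots,x_{q+1}$ without $x_j$. For
any number of variables we put
$$
\sigma=\prod_ix_i,\qquad \Delta=\prod_{i<j}(x_j-x_i),\qquad
\theta_i=x_i\frac{\partial}{\partial x_i}.
$$

\begin{lemma}
\label{Ward}
If $F=\sigma^2\Psi\in C^q$, where $\Psi$ is a Laurent polynomial,
then
$$
dF=\sigma^2\sum_{j=1}^{q+1}(-1)^j\bigl(\cT(x_j)\Psi\bigr)(\hat x_j),
$$
$$
\cT(y)=\sum_i\left(\frac{2}{(y-x_i)^2}+
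\Bigl(\frac1{y-x_i}-\frac1y\Bigr)\frac{\partial}{\partial x_i}\right).
$$
\end{lemma}
\begin{proof}
Let $q=1$. By the definition of $d$,
$$
(dF)(x,y)=\Bigl(y\frac{\partial}{\partial y}-x\frac{\partial}{\partial x}\Bigr)
\frac{yF(x)-xF(y)}{x-y}.
$$
For $F=x^2\Psi$ this equals
$$
x^2y^2\left(\frac{2(\Psi(x)-\Psi(y))}{(x-y)^2}
+\frac{x\Psi'(x)}{y(y-x)}-\frac{y\Psi'(y)}{x(x-y)}\right),
$$
as required. For any $q$, the polynomial $dF$ is obtained by
applying this operation to the first argument of $F$, substituting
$(x_i,x_j)$ for $(x,y)$, and summing over $i<j$ with the signs
$(-1)^{i+j-1}$. Moving the first argument of $\Psi$ to its natural
place gives the sign $(-1)^j$ to the terms containing
$\Psi(\hat x_j)$, and the sign $(-1)^i$ to those containing
$\Psi(\hat x_i)$.
\end{proof}

Let $\partial$ be the adjoint of $d$ for the scalar product in which
the exterior monomials are orthonormal. Under
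$e^i\leftrightarrow e_i$ it is the boundary operator of Lie algebra
homology. Hence
\begin{equation}
\label{Cartan}
\partial(e^m\wedge F)=X_mF-e^m\wedge\partial F,\qquad
X_m=\sum_ix_i^m(\theta_i-m).
\end{equation}
The polynomial $\partial F$ is a multiple of the alternation of
$(\theta_2-\theta_1)F|_{x_1=x_2}$. Therefore
\begin{equation}
\label{stable}
\partial F=0\quad\mbox{whenever $\Delta^3$ divides $F$.}
\end{equation}

We let $\partial$ act on $C^*(L_1,M)$ through the first factor.

\begin{definition}
$\cH^q(M)=\{\omega\in C^q(L_1,M):\ \partial\omega=0,\
\partial\nabla\omega=0\}$.
\end{definition}

The next proposition is a standard argument from the theory of
Bernstein-Gelfand-Gelfand sequences, see \cite{CSS}.

\begin{proposition}
\label{Hodge}
$\cH^*(M)$ is a subcomplex of $C^*(L_1,M)$, and it has a
contractible direct complement. The component of lowest weight of a
non-zero element of $\cH^q(M)$ lies in
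$\ker(d\partial+\partial d)\otimes M$.
\end{proposition}
\begin{proof}
It is a subcomplex because $\nabla^2=0$. Let $\cB$ be the image of
$\partial$ in $C^*(L_1,M)$. The scalar product is positive definite
over $\Q$, so $\partial d$ is bijective on $\cB$. Since $\partial A$
raises the weight, $\partial\nabla$ is also bijective on $\cB$, the
inverse being given by a geometric series. Thus for each $\omega$
there are unique $b,b'\in\cB$ with
$\partial\nabla b=\partial\omega$ and
$\partial\nabla b'=\partial\nabla\omega$. These two conditions say
exactly that $\omega-\nabla b-b'\in\cH^*(M)$. So
$$
C^*(L_1,M)=\cH^*(M)\oplus\cB\oplus\nabla\cB,
$$
and $\nabla$ is injective on $\cB$. Finally, the lowest component
$\omega_w$ of $\omega\in\cH^q(M)$ satisfies $\partial\omega_w=0$ and
$\partial d\omega_w=0$.
\end{proof}

\section{Formal connections and Massey products}
\label{Massey}

We recall the dictionary of \cite{FFR,Mil}. Let $M$ be an
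$L_1$-module with a basis $f_0,\dots,f_r$ such that
$$
Af_j=\sum_{i>j}\alpha_{ij}\otimes f_i .
$$
The triangular matrix of $1$-forms $(\alpha_{ij})$ satisfies the
Maurer-Cartan equation and is called a formal connection. In
particular the forms $\alpha_i=\alpha_{i,i-1}$ are closed.

\begin{definition}
Let $g$ be a closed $q$-form. A defining system for the Massey
product $\langle\alpha_r,\dots,\alpha_1,g\rangle$ consists of such a
matrix and of $q$-forms $\Omega_0=g,\Omega_1,\dots,\Omega_{r-1}$
with
\begin{equation}
\label{system}
d\Omega_i=\sum_{j<i}\alpha_{ij}\wedge\Omega_j,\qquad 0<i<r.
\end{equation}
Its related cocycle is $c=\sum_{j<r}\alpha_{rj}\wedge\Omega_j$. The
Massey product is the set of the classes of all related cocycles.
\end{definition}

Equations (\ref{system}) mean that
$\nabla\bigl(\sum_{i<r}\Omega_i\otimes f_i\bigr)=-c\otimes f_r$. So a
solution is a cocycle with values in $M/\K f_r$, and $-[c]$ is its
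image under the connecting homomorphism.

\begin{example}
\label{FFRmodule}
The connections of Feigin, Fuchs and Retakh come from the modules
with $e_1f_i=f_{i+1}$, $e_2f_i=\beta f_{i+2}$ and $e_mf_i=0$ for
$m\ge3$, where $\beta\in\K$.
\end{example}

\section{Verma modules and the small complex}

Let $V(h)$ be the Verma module of $W$ generated by a vector $v$ with
$e_0v=hv$ and $e_iv=0$ for $i<0$. We identify it with $U$ by
$u\mapsto uv$. A vector is called singular if the $e_i$ with $i<0$
annihilate it. Let $\chi:U\to\K$ be the character with $\chi(e_1)=1$
and $\chi(e_i)=0$ for $i\ge2$.

\begin{theorem}[Feigin, Fuchs \cite{FF}]
\label{singular}
The singular vectors of a given degree in $V(h)$ form a space of
dimension at most one. If $h=\frac{(3r-2s)^2-1}{24}$ with positive
integers $r,s$, there is a singular vector $S_{r,s}\in U_{rs}$ with
$\chi(S_{r,s})=1$.
\end{theorem}

\begin{theorem}[Benoit, Saint-Aubin \cite{BSA}]
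\label{BSA}
$$
S_{1,n}=\sum_{i_1+\dots+i_s=n}\Bigl(-\frac23\Bigr)^{n-s}
\prod_k k(n-k)\ e_{i_1}\cdots e_{i_s}.
$$
The sum is over all compositions of $n$. The product is over the
integers $0<k<n$ that are not among the partial sums
$i_1+\dots+i_l$.
\end{theorem}

For formulas for general $S_{r,s}$ see \cite{Wa}.

\begin{definition}
The small complex of an $L_1$-module $M$ is
$$
M\xrightarrow{D_0}M\oplus M\xrightarrow{D_1}M\oplus M
\xrightarrow{D_2}\cdots,
$$
$$
D_0=\begin{pmatrix}S_{1,1}\\S_{1,2}\end{pmatrix},\qquad
D_q=\begin{pmatrix}S_{1,3q+1}&-S_{2q+1,1}\\
S_{2q+1,2}&-S_{1,3q+2}\end{pmatrix},\quad q\ge1 .
$$
\end{definition}

The first column of $D_q$ consists of singular vectors of
$V(w_-(q))$, and the second of singular vectors of $V(w_+(q))$. By
\cite{RW,FF} the small complex computes $H^*(L_1,M)$. We shall not
use this fact.

We shall use the relative standard resolution, see \cite{GL}. Let
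${\mathfrak b}$ be the span of the $e_i$ with $i\le0$. The modules
$$
R_q=U(W)\otimes_{U({\mathfrak b})}\Lambda^q(W/{\mathfrak b})
$$
form a complex of $W$-modules. Its restriction to $L_1$ is the
standard resolution $U\otimes\Lambda^q(L_1)$. So a cochain
$\omega\in C^q(L_1,M)$ is an $L_1$-homomorphism $R_q\to M$, and
$\nabla\omega$ is, up to sign, its composition with the boundary
map. Suppose that $M$ is a $W$-module. Since
$[e_{-m},e_{j+m}]=(j+2m)e_j$, the cochain $\omega$ is a
$W$-homomorphism if and only if
\begin{equation}
\label{equivariance}
Y_m\omega=e_{-m}\omega\quad(m\ge0),\qquad
Y_m=\sum_ix_i^m(\theta_i+2m).
\end{equation}
Here $Y_m$ acts on the forms and $e_{-m}$ on their values.

\section{Fock modules and Jack polynomials}
\label{Fock}

Let $\Sym=\Q[p_1,p_2,\dots]$, $\deg p_n=n$, be the ring of symmetric
functions, and let $a_n=n\,\partial/\partial p_n$. For a parameter
$N$ and $m\ge1$ put
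\begin{align*}
\ell_m&=\sum_{j}p_ja_{m+j}+\frac23\sum_{i+j=m}a_ia_j
+\Bigl(N-\frac{m-1}3\Bigr)a_m,\\
\ell_0&=\sum_jp_ja_j+h(N),\qquad h(N)=\frac{N(3N+2)}8,\\
\ell_{-m}&=\sum_jp_{m+j}a_j+\frac38\sum_{i+j=m}p_ip_j
+\frac{3N+m+1}4\,p_m ,
\end{align*}
where $i,j\ge1$ in all sums. These are the usual Feigin-Fuchs
operators
$\frac12\sum_k{:}{\sf a}_{m-k}{\sf a}_k{:}-\frac{m+1}{\sqrt{12}}{\sf a}_m$
of central charge zero (see \cite{AMOS,Y}), with
$$
{\sf a}_n=\tfrac{2}{\sqrt3}a_n,\qquad
{\sf a}_{-n}=\tfrac{\sqrt3}{2}p_n,\qquad
{\sf a}_0=\tfrac{\sqrt3}2\bigl(N+\tfrac23\bigr).
$$
Thus $[\ell_m,\ell_n]=(m-n)\ell_{m+n}$.

Let $Z_\lambda$ be the Jack symmetric functions of parameter $2/3$,
normalized by $\sum_{|\lambda|=n}Z_\lambda=p_1^n/n!$. They form a
basis of $\Sym$. We need three standard facts \cite{St,Mac,AMOS}.

1) $Z_\lambda$ is an eigenvector of the Calogero-Sutherland operator
$K_N=\sum_{m\ge1}p_m\ell_m$, with the eigenvalue
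$$
E_N(\lambda)=\sum_{\square\in\lambda}\bigl(N+2c(\square)\bigr).
$$
Here $c(\square)=\frac23(j-1)-(i-1)$ for the box in row $i$ and
column $j$.

2) The ideal $I_n$ of the functions that vanish in $n$ variables is
spanned by the $Z_\lambda$ with more than $n$ rows.

3) One has $p_mZ_\mu=\sum_\lambda\pi(\lambda/\mu)Z_\lambda$, where
$\lambda\supset\mu$ and $|\lambda|=|\mu|+m$. The rational numbers
$\pi(\lambda/\mu)$ are given by Pieri's rule and Newton's formulas.

\begin{definition}
Put $u_\emptyset=1$, and for $\lambda\ne\emptyset$ put
\begin{equation}
\label{chains}
u_\lambda(N)=
\sum_{\emptyset=\lambda^0\subsetneq\dots\subsetneq\lambda^s=\lambda}
\ \prod_{i=1}^s\frac{\pi(\lambda^i/\lambda^{i-1})}{E_N(\lambda^i)}
\ e_{m_s}\cdots e_{m_1},
\end{equation}
where $m_i=|\lambda^i|-|\lambda^{i-1}|$. Let
$P_n=\sum_{|\lambda|=n}Z_\lambda\otimes u_\lambda(N)$, and let
$P_n=0$ for $n<0$.
\end{definition}

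Equivalently, $P_0=1$ and
\begin{equation}
\label{recursion}
K_NP_n=\sum_{m\ge1}(p_m\otimes e_m)P_{n-m}.
\end{equation}

\begin{proposition}
\label{universal}
Over the field $\Q(N)$, identify $U$ with $V(h(N))$. Then
$\ell_mP_n=e_mP_{n-m}$ for all integers $m,n$.
\end{proposition}
\begin{proof}
The algebra $W$ acts on the graded dual ${\mathcal F}$ of
$\Sym\otimes\Q(N)$ by $(e_m\varphi)(Q)=\varphi(\ell_mQ)$. Sending
the generator to the functional ``constant term'' defines a
homomorphism $\iota:V(h(N))\to{\mathcal F}$.

Suppose that $Q$ has positive degree and is annihilated by
$L_1{\mathcal F}$. Then $\ell_mQ=0$ for all $m\ge1$, so $K_NQ=0$.
But $E_N(\lambda)\ne0$ in $\Q(N)$ for $\lambda\neq\emptyset$, so
$Q=0$. It follows by induction on the degree that $\iota$ is
surjective. It is then bijective, since both sides have the same
dimension in each degree.

Let $P'$ be the tensor of the inverse map, so that
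$(\varphi\otimes1)P'=\iota^{-1}\varphi$. The equivariance of
$\iota^{-1}$ means that $\ell_mP'_n=e_mP'_{n-m}$. Hence $P'$
satisfies (\ref{recursion}), and $P'=P$.
\end{proof}

\begin{example}[compare \cite{Y}]
\label{hyper}
$\chi(u_\lambda)=\prod_{\square\in\lambda}(N+c(\square))^{-1}$.
Indeed, by (\ref{recursion}) it suffices to check that
$$
E_N(\lambda)=\sum_\mu\pi(\lambda/\mu)\bigl(N+c(\lambda/\mu)\bigr),
$$
where $\mu$ is $\lambda$ without one box. These equalities are the
coefficients of the identity
$K_Np_1^n=n\bigl(Np_1+\frac12[K_0,p_1]\bigr)p_1^{n-1}$, which
follows from $K_0p_1^n=\frac23n(n-1)p_2p_1^{n-2}$.
\end{example}

\section{The residue identity}
\label{Residue}

Fix $q\ge1$ and put
$$
g^q_-=\sigma\Delta^3,\qquad N_-=2q-\tfrac23,\qquad n_-=3q+1,
$$
$$
g^q_+=\sigma^2\Delta^3,\qquad N_+=2q,\qquad n_+=3q+2 .
$$
The $q$-form $g^q_\pm$ has weight $w_\pm(q)=h(N_\pm)$. For
$Q\in\Sym$ let
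$$
\omega^q_\pm[Q]=g^q_\pm\cdot Q(x_1,x_1,x_2,x_2,\dots,x_q,x_q)\in C^q .
$$
Define operators $b_n$ on $\Sym$ and polynomials $\eta_k$ by
$$
\sum_{n\ge0}b_ny^n=\exp\Bigl(-2\sum_{n\ge1}\frac{a_n}{n}y^n\Bigr),
\qquad
\sum_{k\ge0}\eta_kz^k=\prod_{i=1}^{q+1}(1-x_iz)^{-3}.
$$

\begin{theorem}
\label{identity}
For $N=N_\pm$ and every $Q\in\Sym$,
\begin{equation}
\label{master}
d\omega^q_\pm[Q]=\sum_{m\ge1}e^m\wedge\omega^q_\pm[\ell_mQ]
+\frac{(-1)^{q+1}}3\sum_{k\ge0}\eta_k\,
\omega^{q+1}_\pm[b_{n_\pm+k}Q].
\end{equation}
\end{theorem}
\begin{proof}
Both sides are linear in $Q$. So we may take the generating series
$Q=\exp\bigl(\frac12\sum t_np_n\bigr)$, for which
$a_nQ=\frac12nt_nQ$. Let $\epsilon=0$ for the sign $+$ and
$\epsilon=1$ for the sign $-$. Put
$$
\rho(y)=y^{-\epsilon}\exp\sum_nt_ny^n,\qquad
\tau=\rho'/\rho,\qquad
\psi(y)=\frac1{\rho(y)\prod_{i=1}^q(y-x_i)^3}.
$$
Then $\omega^q_\pm[Q]=\sigma^2\Psi_q$, where
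$\Psi_q=\Delta^3\prod_i\rho(x_i)$.

Let $s_k=\sum_i(y-x_i)^{-k}$. We have
$$
\sum_{i\ne l}\Bigl(\frac1{y-x_i}-\frac1y\Bigr)\frac1{x_i-x_l}
=\frac{s_1^2-s_2}2 ,
$$
and $\psi'/\psi=-3s_1-\tau$. Therefore
\begin{align*}
\frac{\cT(y)\Psi_q}{\Psi_q}&=\frac{s_2+3s_1^2}2
+\sum_i\Bigl(\frac1{y-x_i}-\frac1y\Bigr)\tau(x_i),\\
\frac{\psi''(y)}{6\psi(y)}&=\frac{s_2+3s_1^2}2+s_1\tau(y)
+\frac{\tau(y)^2-\tau'(y)}6 .
\end{align*}
Hence $\cT(y)\Psi_q=\bigl(\frac{\psi''(y)}{6\psi(y)}-G(y)\bigr)\Psi_q$,
where
$$
G(y)=\sum_i\Bigl(\frac{\tau(y)-\tau(x_i)}{y-x_i}
+\frac{\tau(x_i)}y\Bigr)+\frac{\tau(y)^2-\tau'(y)}6 .
$$
We substitute this in Lemma \ref{Ward} and treat the two terms
separately.

Since $\tau(y)=-\epsilon/y+\sum nt_ny^{n-1}$ and
$\epsilon^2=\epsilon$, the series $y^2G(y)$ contains only positive
powers of $y$. The coefficient of $y^m$ in it is
$$
\sum_{j\ge0}(m+j)t_{m+j}\sum_ix_i^j
+\frac16\sum_{i+j=m}ij\,t_it_j-\frac{m-1+2\epsilon}6\,mt_m .
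$$
In doubled variables $p_j=2\sum_ix_i^j$ for $j\ge1$. So this
coefficient is the value of $\ell_mQ/Q$ for
$N=2q-\frac23\epsilon$. The term $-G$ therefore contributes the
first sum in (\ref{master}).

Let $\psi_j$ be the function $\psi$ formed from the variables
$\hat x_j$. Then
$$
(-1)^j\Psi_q(\hat x_j)=(-1)^{q+1}\Psi_{q+1}\,\psi_j(x_j).
$$
So the other term contributes
$$
\frac{(-1)^{q+1}}6\,\sigma^2\Psi_{q+1}\sum_j\psi_j''(x_j)=
\frac{(-1)^{q+1}}3\,\sigma^2\Psi_{q+1}\sum_j
\mathop{\rm Res}_{y=x_j}\frac{dy}{\rho(y)\prod_{i=1}^{q+1}(y-x_i)^3}.
$$
Now $\rho(y)^{-1}Q=\sum_ny^{n+\epsilon}b_nQ$. The sum of the residues
of $y^n\prod_i(y-x_i)^{-3}dy$ is $\eta_{n-3q-2}$, as one sees by
expanding at infinity; it is zero for $0\le n<3q+2$. This gives the
second sum in (\ref{master}).
\end{proof}

\begin{corollary}
\label{cocycles}
The forms $g^q_-$ and $g^q_+$ are closed. They are a basis of the
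kernel of $d\partial+\partial d$ in $C^q$, and their classes are a
basis of $H^q(L_1)$.
\end{corollary}
\begin{proof}
Formula (\ref{master}) with $Q=1$ gives $dg^q_\pm=0$, and
$\partial g^q_\pm=0$ by (\ref{stable}). The kernel of
$d\partial+\partial d$ is isomorphic to the cohomology, so it
remains to apply Theorem \ref{Gonch}.
\end{proof}

\begin{example}
Omitting the sign $\wedge$, we have $g^2_+=e^2e^5-3e^3e^4$ and
$$
g^3_-=e^1e^4e^7-3e^1e^5e^6-3e^2e^3e^7+6e^2e^4e^6-15e^3e^4e^5 .
$$
\end{example}

\section{The universal forms $\Omega^q_\pm$}

The elements $u_\lambda(N)$ may have poles at $N=N_\pm$. Suppose,
however, that $\lambda$ has at most $2q$ rows. Its $j$-th column, of
length $l\ge1$, contributes
$$
l\Bigl(N_\pm+1-l+\frac43(j-1)\Bigr)>0
$$
to $E_{N_\pm}(\lambda)$. The same holds for every subdiagram of
$\lambda$, so all the denominators in (\ref{chains}) are positive.

\begin{definition}
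$$
\Omega^q_\pm=\sum_\lambda\omega^q_\pm[Z_\lambda]\otimes
u_\lambda(N_\pm)\in C^q(L_1,U),
$$
where $\lambda$ runs over the diagrams with at most $2q$ rows. For a
vector $v$ of an $L_1$-module $M$, the cochain
$\Omega^q_\pm v\in C^q(L_1,M)$ is obtained by replacing $u_\lambda$
with $u_\lambda v$.
\end{definition}

\begin{example}
\label{first}
$\Omega^1_-=e^1\otimes1+e^2\otimes\frac32e_1
+e^3\otimes(\frac32e_1^2-e_2)+\cdots$ and
$\Omega^1_+=e^2\otimes1+e^3\otimes e_1+\cdots$.
\end{example}

\begin{lemma}
\label{recognition}
Let $Q_n\in\Sym_n\otimes M$ satisfy $\ell_mQ_n=e_mQ_{n-m}$ for all
$m\ge1$, with $N=N_\pm$. Then
$\Omega^q_\pm Q_0=\sum_n\omega^q_\pm[Q_n]$.
\end{lemma}
\begin{proof}
The $Q_n$ satisfy (\ref{recursion}), and $K_{N_\pm}$ is invertible
on $\Sym/I_{2q}$ in positive degrees.
\end{proof}

The operators $\ell_m$ with $m\ge1$ do not in general preserve
$I_{2q}$. For this reason the poles of the omitted terms affect
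$\nabla\Omega^q_\pm$. The next lemma controls their contribution.

\begin{lemma}
\label{poles}
If $Q\in I_{2q}$, then
$\partial\sum_{m\ge1}e^m\wedge\omega^q_\pm[a_mQ]=0$.
\end{lemma}
\begin{proof}
Write $g=g^q_\pm$. By (\ref{Cartan}) and (\ref{stable}), the
left-hand side is $\sum_mX_m\omega^q_\pm[a_mQ]$. We claim that for
every $Q\in\Sym$ this sum equals
\begin{equation}
\label{local}
\sum_{i=1}^q\Bigl((\theta_ig)\,\theta_{y_i}
+g\,(3\theta_{y_i}\theta_{z_i}-\theta_{y_i}^2)\Bigr)
Q(y_1,z_1,\dots,y_q,z_q)\Big|_{y=z=x},
\end{equation}
where $\theta_y=y\,\partial/\partial y$. This proves the lemma,
because (\ref{local}) depends only on the restriction of $Q$ to $2q$
variables.

It is enough to take $Q=\exp\sum t_np_n$. Put
$r(y)=\exp\sum t_ny^n$ and $\xi=\theta r/r$. Then
$\sum_my^ma_mQ=\xi(y)Q$, so
$$
\sum_mX_m\omega^q_\pm[a_mQ]=
\sum_i\bigl(\xi(x_i)\theta_i-(\theta\xi)(x_i)\bigr)
\Bigl(g\prod_jr(x_j)^2\Bigr).
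$$
This is (\ref{local}), because $\xi r^2=r\,\theta r$ and
$(2\xi^2-\theta\xi)r^2=3(\theta r)^2-r\,\theta^2r$.
\end{proof}

\begin{proposition}
\label{harmonic}
$\Omega^q_\pm\in\cH^q(U)$.
\end{proposition}
\begin{proof}
By (\ref{stable}), $\partial\Omega^q_\pm=0$. Expand each $P_n$ in a
Laurent series at $N=N_\pm$, and write
$$
\sum_nP_n=\sum_k(N-N_\pm)^kP^{(k)}.
$$
Only the diagrams with more than $2q$ rows contribute to the polar
part. Hence the components of $P^{(-1)}$ lie in $I_{2q}\otimes U$,
and $\Omega^q_\pm=\omega^q_\pm[P^{(0)}]$.

For $m\ge1$ we have $\ell_m(N)=\ell_m(N_\pm)+(N-N_\pm)a_m$, while the
action of $e_m$ on $U$ does not depend on $N$. So the constant term
of the identity in Proposition \ref{universal} reads
$$
\ell_m(N_\pm)P^{(0)}+a_mP^{(-1)}=e_mP^{(0)} .
$$
By Theorem \ref{identity},
$$
\nabla\Omega^q_\pm=-\sum_me^m\wedge\omega^q_\pm[a_mP^{(-1)}]
+(\mbox{terms divisible by }\Delta^3).
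$$
The operator $\partial$ kills the first part by Lemma \ref{poles},
and the second by (\ref{stable}).
\end{proof}

\begin{proposition}
\label{Wlinear}
The pair $(\Omega^q_-,\Omega^q_+)$ is a surjective homomorphism of
$W$-modules $R_q\to V(w_-(q))\oplus V(w_+(q))$.
\end{proposition}
\begin{proof}
We verify (\ref{equivariance}). For $m=0$ it is clear from the
weights. Let $m\ge1$. The operator $\sum_jp_{m+j}a_j$ acts on
symmetric polynomials in variables $y_k$ as
$\sum_ky_k^{m+1}\partial/\partial y_k$. So $\ell_{-m}$ preserves
$I_{2q}$. The action of $e_{-m}$ on $U=V(h(N))$ is polynomial in $N$.
We may therefore reduce the identity $\ell_{-m}P_n=e_{-m}P_{n+m}$
modulo $I_{2q}$ and then put $N=N_\pm$.

It remains to see that
$Y_m\omega^q_\pm[Q]=\omega^q_\pm[\ell_{-m}Q]$. The terms that
differentiate $Q$ agree by the preceding paragraph. With
$p_j=2\sum_ix_i^j$ and $\epsilon$ as before, the other terms agree
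because
\begin{align*}
\frac{Y_mg^q_\pm}{g^q_\pm}&=(2m+2-\epsilon)\frac{p_m}2
+3\sum_{i<j}\frac{x_i^{m+1}-x_j^{m+1}}{x_i-x_j}\\
&=\frac38\sum_{i+j=m}p_ip_j+\frac{6q-2\epsilon+m+1}4\,p_m ,
\end{align*}
and $3N_\pm=6q-2\epsilon$.

Finally, $e_1\wedge e_4\wedge\dots\wedge e_{3q-2}$ is mapped to
$(1,0)$, and $e_2\wedge e_5\wedge\dots\wedge e_{3q-1}$ is mapped to a
pair of the form $(*,1)$. So the homomorphism is surjective.
\end{proof}

\section{Main theorem}

Put $c_n=\dfrac{3^{n-1}}{n!\,(2n-3)!!}$, where $(-1)!!=1$, and
$$
\gamma^q_-=(-1)^q\,c_1c_4\cdots c_{3q-2},\qquad
\gamma^q_+=(-1)^{q-1}c_2c_5\cdots c_{3q-1}.
$$

\begin{theorem}
\label{main}
Let $M$ be an arbitrary $L_1$-module. Put $\Phi^0(v)=v$ and
$$
\Phi^q(v_-,v_+)=\gamma^q_-\,\Omega^q_-v_-+\gamma^q_+\,\Omega^q_+v_+,
\qquad q\ge1 .
$$
Then

1) $\Phi^q$ is a bijection onto $\cH^q(M)$;

2) $\nabla\Phi^q=\Phi^{q+1}D_q$ for all $q\ge0$;

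3) $\Phi$ embeds the small complex of $M$ in $C^*(L_1,M)$ as a
direct summand with a contractible complement.

In particular, for $q\ge1$ the form $\Phi^q(v_-,v_+)$ is closed if
and only if
$$
S_{1,3q+1}v_-=S_{2q+1,1}v_+,\qquad S_{2q+1,2}v_-=S_{1,3q+2}v_+,
$$
and every class in $H^q(L_1,M)$ contains such a form.
\end{theorem}
\begin{proof}
1) The case $q=0$ is clear, since $\partial$ vanishes on $1$-forms.
Let $q\ge1$. The image of $\Phi^q$ lies in $\cH^q(M)$ by Proposition
\ref{harmonic}. The lowest term of $\Omega^q_\pm v$ is
$g^q_\pm\otimes v$, so $\Phi^q$ is injective. By Proposition
\ref{Hodge} and Corollary \ref{cocycles}, the lowest term of any
non-zero element of $\cH^q(M)$ is $g^q_-\otimes v$ or
$g^q_+\otimes v$. Subtracting first a suitable $\Omega^q_-v_-$ and
then a suitable $\Omega^q_+v_+$, we reduce the element to zero.

2) It suffices to treat $M=U$, since any $v\in M$ is the image of
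$1$ under a homomorphism $U\to M$. For $q=0$, part 1) gives
$$
-\sum_me^m\otimes e_m=\nabla1=\Omega^1_-T_-+\Omega^1_+T_+
$$
with $T_\pm\in U$. Comparing the weights $1$ and $2$ in Example
\ref{first}, we find $T_-=-S_{1,1}$ and $T_+=\frac32S_{1,2}$. This is
the required equality.

Let $q\ge1$. By part 1) there are elements $T_{\pm\pm}\in U$ with
$$
\nabla\Omega^q_\pm=\Omega^{q+1}_-T_{-\pm}+\Omega^{q+1}_+T_{+\pm}.
$$
The left-hand side is a $W$-homomorphism $R_{q+1}\to V(w_\pm(q))$.
The right-hand side is the composition of the surjective
$W$-homomorphism of Proposition \ref{Wlinear} with the map
$$
V(w_-(q+1))\oplus V(w_+(q+1))\to V(w_\pm(q)),\quad
(u,u')\mapsto uT_{-\pm}+u'T_{+\pm}.
$$
Hence this last map is a $W$-homomorphism. So $T_{--}$, $T_{+-}$,
$T_{-+}$, $T_{++}$ are singular vectors of degrees $3q+1$, $4q+2$,
$2q+1$, $3q+2$ respectively. By Theorem \ref{singular} they are
scalar multiples of the corresponding entries of $D_q$.

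We find the two diagonal scalars by evaluation in a one-dimensional
module. Fix a sign and write $n=n_\pm$, so that $3N_\pm/2=n-2$. Let
$e_1$ act by $N_\pm/2$, let $e_2$ act by $1/6$, and let the other
$e_m$ act by zero. The series $Q=\exp(p_1/2)$ satisfies
$\ell_mQ=e_mQ$ for $m\ge1$, and $b_kQ=\frac{(-1)^k}{k!}Q$. By Lemma
\ref{recognition} and Theorem \ref{identity}, the lowest term of
$\nabla(\Omega^q_\pm1)$ is
$$
\frac{(-1)^{q+1+n}}{3\,n!}\,g^{q+1}_\pm=\mp\frac{1}{3\,n!}\,g^{q+1}_\pm .
$$
Hence the diagonal entry $T_{\pm\pm}$ acts by $\mp\frac1{3\,n!}$.
(For the sign $+$ there is no term of weight $w_-(q+1)$, so $T_{-+}$
acts by zero and does not contribute.)

By Theorem \ref{BSA}, the element $S_{1,n}$ acts by the determinant
of a tridiagonal matrix of size $n$. Its diagonal entries are
$(n-2)/3$, and the products of opposite off-diagonal entries are
$k(n-k)/9$, $0<k<n$. Such a matrix is $\frac13(n-2+e+f)$ in the
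$n$-dimensional representation of ${\mathfrak{sl}}_2$, where $e+f$
has the eigenvalues $1-n,3-n,\dots,n-1$. The determinant is
therefore $-3^{-n}(2n-3)!!$. We conclude that
$$
T_{--}=-c_{3q+1}S_{1,3q+1},\qquad T_{++}=c_{3q+2}S_{1,3q+2}.
$$

By the choice of the $\gamma^q_\pm$ we now have
$\nabla\Phi^q=\Phi^{q+1}D'_q$, where
$$
D'_q=\begin{pmatrix}S_{1,3q+1}&\kappa S_{2q+1,1}\\
\kappa'S_{2q+1,2}&-S_{1,3q+2}\end{pmatrix}
$$
for some scalars $\kappa,\kappa'$. Assume by induction that
$\nabla\Phi^{q-1}=\Phi^qD_{q-1}$. Since $\nabla^2=0$ and
$\Phi^{q+1}$ is injective, $D'_qD_{q-1}=0$. Applying $\chi$ to the
first column of this product gives $1+\kappa=0$ and $\kappa'-1=0$.
Thus $D'_q=D_q$.

3) This follows from 1), 2) and Proposition \ref{Hodge}.
\end{proof}

By Section \ref{Massey}, every value of a Massey product
$\langle\alpha_r,\dots,\alpha_1,g\rangle$ is therefore attained on a
defining system of the form $\Phi^q(v_-,v_+)$. For the graded
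connections used in \cite{FFR,Mil} the statement is more precise.

\begin{corollary}
\label{defining}
Let $M$ be a module as in Section \ref{Massey}. Suppose that it is
graded, with $f_0$ of degree zero and $f_1,\dots,f_r$ of positive
degrees. The system (\ref{system}) with $\Omega_0=g^q_+$ is solvable
if and only if
$$
S_{2q+1,1}f_0=s_-f_r,\qquad S_{1,3q+2}f_0=s_+f_r
$$
for some $s_\pm\in\K$. In that case the components $\Omega_i$, $i<r$,
of
$$
\Omega^q_+f_0=\sum_i\Omega_i\otimes f_i
$$
form a solution. Its related cocycle is cohomologous to
$$
\bigl(\gamma^{q+1}_-s_-\,g^{q+1}_-
+\gamma^{q+1}_+s_+\,g^{q+1}_+\bigr)/\gamma^q_+ .
$$
\end{corollary}
\begin{proof}
A solution is a cocycle with values in $M/\K f_r$, so it is
cohomologous to some $\Phi^q(v_-,v_+)$. Projecting to the quotient
$\K f_0$, we see that $v_+$ has the component $f_0/\gamma^q_+$ in
degree zero. The components of degrees $2q+1$ and $3q+2$ of the two
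equations of Theorem \ref{main} do not involve $v_-$, and they give
the stated conditions. The other assertions are part 2) of the
theorem applied to $(0,f_0)$.
\end{proof}

\begin{example}[The Feigin-Fuchs-Retakh forms]
\label{FFRforms}
For the module of Example \ref{FFRmodule},
$$
\Omega_n=g^q_+\sum_{|\lambda|=n}u_\lambda(2q)\big|_{e_1=1,\ e_2=\beta,\
e_3=\dots=0}\ Z_\lambda(x_1,x_1,\dots,x_q,x_q),
$$
where $\lambda$ has at most $2q$ rows. For $\beta=0$, Example
\ref{hyper} turns this into
\begin{equation}
\label{Bessel}
\Omega_n=g^q_+\sum_{|\lambda|=n}
\frac{Z_\lambda(x_1,x_1,\dots,x_q,x_q)}
{\prod_{\square\in\lambda}(2q+c(\square))} .
\end{equation}
These forms satisfy $d\Omega_n=e^1\wedge\Omega_{n-1}$ for
$1\le n\le2q$.
\end{example}

\begin{example}[Tensor densities and Millionschikov's connection]
\label{glued}
Let $a\in\K$ and $Q=\exp\bigl(-\frac a2\sum p_nz^n/n\bigr)$. For
$N=2q$ and $m\ge1$,
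$$
\ell_mQ=z^m\Bigl(z\frac{\partial}{\partial z}-aq
+(m-1)\frac{a(a+1)}6\Bigr)Q .
$$
So Lemma \ref{recognition} applies to the module of tensor densities
$$
e_mf_j=\Bigl(j-aq+(m-1)\frac{a(a+1)}6\Bigr)f_{j+m},\qquad j\ge0 .
$$
The components of $\Omega^q_+f_0$ are given by
$$
\sum_n\Omega_nz^n=g^q_+\prod_{i=1}^q(1-x_iz)^a .
$$

Now take $a=2$. Then $e_mf_j=(j+m-2q-1)f_{j+m}$, and $\Omega_n=0$
for $n>2q$. Pass to the submodule spanned by the $f_j$ with
$j\ne2q+1$, factor out the $f_j$ with $j>3q+2$, and replace $f_j$ by
$(j-2q-1)f_j$ for $j>2q+1$. The result is the connection used in
\cite{Mil} for the product
$$
\langle\underbrace{e^1,\dots,e^1}_{q},e^2,
\underbrace{e^1,\dots,e^1}_{2q},g^q_+\rangle ,
$$
with the entries $e^1$ multiplied by non-zero scalars. The
coefficient of $z^{3q+2}$ in (\ref{master}) gives its related
cocycle exactly, and not only up to a coboundary:
$$
\sum_{n=0}^{2q}e^{3q+2-n}\wedge\Omega_n=(-1)^qg^{q+1}_+ .
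$$
\end{example}

\begin{corollary}
1) Let ${\mathfrak h}$ be any subalgebra of $L_1$, for instance
$L_k$, and let $q\ge1$. Every class in $H^q({\mathfrak h})$ is
represented by the restriction of a form
$$
\sum_\pm\sum_\lambda\varphi_\pm\bigl(u_\lambda(N_\pm)\bigr)\,
\omega^q_\pm[Z_\lambda],
$$
where $\varphi_\pm$ are linear functionals on $U/{\mathfrak h}U$ and
$\lambda$ has at most $2q$ rows.

2) The forms (\ref{Bessel}) with $0\le n\le2q$ represent a basis of
$H^q(L_2)$.
\end{corollary}
\begin{proof}
1) Apply Theorem \ref{main} to the coinduced module
$M=(U/{\mathfrak h}U)^*$. By Shapiro's lemma, restriction to
${\mathfrak h}$ followed by evaluation at $1\in U$ is an isomorphism
$H^q(L_1,M)\to H^q({\mathfrak h})$.

2) The forms $\Omega_n$ are divisible by $\sigma^2$, so they do not
involve $e^1$. The equality $d\Omega_n=e^1\wedge\Omega_{n-1}$ shows
that they are closed on $L_2$. It also shows that the action of
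$e_1$ on $H^q(L_2)$ takes $[\Omega_n]$ to $\pm[\Omega_{n-1}]$. By
(\ref{stable}), the chain with the same coefficients as
$\Omega_0=g^q_+$ is a cycle of $L_2$, and $\Omega_0$ takes a positive
value on it. Hence all the $2q+1$ classes are non-zero. Their
weights are distinct, so they form a basis by Theorem \ref{Gonch}.
\end{proof}

\begin{remark}
For $k\ge3$ the functionals $\varphi_\pm$ are subject to the two
linear equations of Theorem \ref{main}. We do not give a closed
formula for a basis of $H^q(L_k)$ in that case.
\end{remark}

\end{document}
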